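\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Po}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Bondal's conjecture on projective spaces]{Bondal's conjecture on projective spaces of dimension at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

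\begin{abstract}
We prove Bondal's conjecture for all Poisson structures on $\Po^n$ with $n\le 9$. On every $\Po^n$ we prove it for the submaximal degeneracy locus, whatever the generic rank, and for the loci of corank at most seven.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic Poisson structure $\pi$ on a complex manifold $X$ divides $X$ into symplectic leaves. The leaves of dimension at most $2k$ fill an analytic set $D_{2k}$. A. Bondal \cite{Bo} conjectured in 1993 that, if $X$ is Fano of dimension $n$, then
\begin{equation}\label{conj}
\dim D_{2k}\ge 2k+1\qquad\text{whenever }0\le 2k<n.
\end{equation}
Let $2\rho$ be the generic rank of $\pi$. Bott's vanishing theorem gives \eqref{conj} for $2k\ge 2\rho-2$ (see \cite{Po}, \cite{Be}). M. Gualtieri and B. Pym \cite{GP} proved it for $2k=n-4$, and S. Druel, J. V. Pereira, B. Pym and F. Touzet \cite{DPPT} for $2k=n-5$. Thus the conjecture holds up to dimension five. Further evidence is given in \cite{Az}.

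The purpose of this paper is to go beyond these ranges on projective space, the setting of Bondal's original work. The following is a consequence of our main result, Theorem \ref{main}.

\begin{theorem}\label{intro}
Bondal's conjecture holds for every Poisson structure on $\Po^n$ with $n\le 9$, and for every Poisson structure of rank at most six on any $\Po^n$.
\end{theorem}

Theorem \ref{main} gives \eqref{conj} on $\Po^n$ for $2k\ge 2\rho-4$, for $2k\ge n-7$, and for $k=0$. The first range extends the theorems of \cite{GP} and \cite{DPPT} on the submaximal locus from $n-2\rho\le 1$ to arbitrary generic rank. We do not settle the conjecture in full. The first case left open on projective space is $k=1$, $n=10$, $2\rho\ge 8$.

The outline of the proof is as follows. If \eqref{conj} fails, there is a subvariety $Y$ on which the symplectic foliation is regular outside a small set. The modular vector field is transverse to the leaves in $Y$, so its flow deforms them. We study this deformation with a method resembling the one used by F. Bracci and T. Suwa \cite{BS} for Baum--Bott residues. That is, we apply Bott vanishing on the total space of a family, and we add up the contributions of points which may collide, because the sum stays under control when the family degenerates. Sections \ref{inv}--\ref{res} carry this out on any Fano manifold and dispose of the case $k=0$. In Section \ref{proj} we apply Bott vanishing to the isotropy Lie algebras along $Y$, and compare the result with the positivity of $T\Po^n$. This gives the other two ranges.

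Section \ref{ex} contains a family of examples in which the bound \eqref{conj} is attained.

\section{Invariant subvarieties of Poisson manifolds}\label{inv}

The notions in this section are taken from \cite{Po} and \cite{GP}. Let $X$ be a Fano manifold with a Poisson structure $\pi$. Write $\pi^\sharp:T^*X\to TX$ for the contraction and $\xi_f=\pi^\sharp(df)$ for the Hamiltonian vector field of $f$, so that $\xi_f(g)=\{f,g\}$.

Fix a very ample power $L=K_X^{-\nu}$. It embeds $X$ in a projective space $\Po$ with homogeneous coordinates $z$. We put $\omega=i\de\db\log|z|^2$ and give $L$ the metric with curvature $\omega$.

A local frame $s$ of $L$ determines a volume form up to a root of unity. The \emph{modular vector field} $Z_s$ is defined by $Z_s(g)=\nu\operatorname{div}\xi_g$. It is a Poisson vector field, that is, it preserves $\pi$, and
\begin{equation}\label{mod}
Z_{fs}=Z_s+\xi_f/f .
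\end{equation}
Let $\varphi=-\log|s|^2$ be the local weight of any smooth metric on $L$. By \eqref{mod}, the fields $Z_s+\pi^\sharp(\de\varphi)$ glue to a smooth vector field $V$ on $X$, and in local coordinates $x_a$
\begin{equation}\label{dV}
\db V=\sum_a\vartheta_a\otimes\pi^\sharp(dx_a),\qquad \vartheta_a=\sum_b\varphi_{a\bar b}\,d\bar x_b .
\end{equation}

\begin{definition}
A subset of $X$ is \emph{invariant} if it is preserved by the local flows of all local Poisson vector fields.
\end{definition}

The sets $D_{2j}$ are invariant. So are the irreducible components and the singular locus of an invariant algebraic set.

From here to the end of Section \ref{proj} we fix $k$ with $0\le 2k<\dim X$ and assume that \eqref{conj} fails:
\[
B:=D_{2k}\quad\text{is empty or has dimension at most }2k .
\]
Choose an irreducible invariant subvariety $Y\not\subset B$ which is minimal for inclusion, and put $Y^0=Y\setminus B$. Then:
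\begin{equation}\label{min}
\text{an invariant Zariski closed subset of $Y^0$ is empty or equal to $Y^0$.}
\end{equation}
In particular $Y^0$ is smooth, and $\pi$ has constant rank $l=2r\ge 2k+2$ on it. The symplectic leaves form a regular foliation $\F\subset TY^0$, and $\pi^r$ trivializes $\det\F$. We write $m=\dim Y$ and $q=m-l$.

Since $\dim B\le l-2$, the intersection of $Y$ with $l-1$ general hyperplanes is a connected projective manifold
\[
S\subset Y^0,\qquad \dim S=q+1 .
\]

\section{Bott vanishing on a minimal subvariety}\label{bott}

We use Bott's theorem in the following form (cf. \cite{BB}, \cite[Section 4]{BS}).

\begin{lemma}\label{van}
Let $M$ be a line bundle on $Y^0$ with a holomorphic partial connection along a subbundle $\mathcal E\subset TY^0$ of corank $j$. Then $c_1(M|_S)^{j+1}=0$. In particular, if $\mathcal E=\F$, then $M|_S$ is not ample.
\end{lemma}

\begin{proof}
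Extend the partial connection to a smooth connection of type $(1,0)$. The $(1,1)$-part of its curvature is a section of $\mathcal E^\perp\otimes\Omega^{0,1}$, so its $(j+1)$-th power is zero. Up to a constant it represents $c_1(M|_S)$ in the Dolbeault cohomology of the K\"ahler manifold $S$.
\end{proof}

By \eqref{mod}, the classes of the $Z_s$ modulo $\F$ glue to a section $\zeta$ of $TY^0/\F$. The next lemma is a form of \cite[Lemma 16]{GP}.

\begin{lemma}\label{zeta}
The section $\zeta$ has no zeros.
\end{lemma}

\begin{proof}
Its zero set is invariant. If it is not empty, then $\zeta=0$ by \eqref{min}, so $Z_s=\pi^\sharp\theta_s$ for a unique section $\theta_s$ of $\F^*$. By \eqref{mod}, the $\theta_s$ define a holomorphic partial connection on $L$ along $\F$. This contradicts Lemma \ref{van}.
\end{proof}

Thus $\F$ and the $Z_s$ span a regular foliation $\G$ of codimension $q-1$. Each leaf of $\G$ is locally the total space of a one-parameter family of symplectic leaves. Since $Z_s\wedge\pi^r$ trivializes $\det\G$,
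\[
N:=\det(TY^0/\G)\cong K_{Y^0}^{-1}.
\]
The Bott connection of $\G$ and Lemma \ref{van} give
\begin{equation}\label{Nq}
c_1(N|_S)^q=0 .
\end{equation}
The following is a variant of the criterion by closed positive currents in \cite[Section 3]{DPPT}.

\begin{lemma}\label{K}
The bundle $N|_S$ is not numerically trivial. In particular $q\ge 2$.
\end{lemma}

\begin{proof}
Identify $\bigwedge^jTY^0$ with $\Omega^{m-j}\otimes N$, and let $\varpi$ be the $N$-valued $q$-form corresponding to $\pi^r$. For a $(1,0)$-form $\theta$, the form $\theta\wedge\varpi$ corresponds to $\pm r\,\pi^\sharp\theta\wedge\pi^{r-1}$. Hence \eqref{dV} gives $\omega\wedge\varpi=\db\beta$, where the $(q+1,0)$-form $\beta$ corresponds to a constant multiple of $V\wedge\pi^{r-1}$.

If $N|_S$ is numerically trivial, it is unitary flat, and the holomorphic form $\varpi|_S$ is closed. This form is not zero because $S$ is general. Therefore
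\[
0\ne\int_S\omega\wedge\varpi\wedge\overline\varpi=\int_S d(\beta\wedge\overline\varpi)=0,
\]
a contradiction. If $q=1$, then $N$ is trivial.
\end{proof}

\section{Transcendental leaves}\label{trans}

A \emph{leaf curve} is an irreducible projective curve in $Y$, not contained in $B$, which is generically tangent to $\F$.

\begin{proposition}\label{cover}
There are projective manifolds $\mathcal C$ and $T$, a morphism $p:\mathcal C\to T$ whose general fiber is a smooth connected curve, and a generically finite surjective morphism $e:\mathcal C\to Y$ which maps the general fiber of $p$ onto a leaf curve.
\end{proposition}

Leaf curves form countably many constructible subsets of the Chow variety. If the curves in one of these subsets dominate $Y$, we obtain $p$ and $e$ by cutting it down to dimension $m-1$ and resolving singularities. So we suppose, for a contradiction, that all leaf curves lie in a countable union $\mathcal Z$ of proper subvarieties of $Y$.

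A \emph{weight of degree $\delta$} is a finite sum
\[
G=\sum_j c_j\log\Big(\sum_i|P_{ji}(z)|^2/|z|^{2d_j}\Big),\qquad c_j>0,\quad\sum_j c_jd_j\le\delta,
\]
where the $P_{ji}$ are homogeneous polynomials of degree $d_j$. It is bounded above and satisfies $i\de\db G\ge-\delta\omega$. On a plaque of $\F$ where $G\not\equiv-\infty$, let $\mathcal P(G)$ be the set of points near which $e^{-G}$ is not integrable on the plaque.

The next lemma combines the dimension count behind the algebraicity criteria of \cite{Bos} and \cite{BM} with the method of \cite{Ko} and \cite{AS} for cutting down non-integrability loci.

\begin{lemma}\label{pole}
Let $U\subset Y^0$ be open and non-empty, and let $\delta>0$. There are a plaque $\Pi\subset U$ and a weight $G$ of degree $\delta$ such that $\mathcal P(G)\subset\Pi$ has an isolated point.
\end{lemma}

\begin{proof}
Take a connected plaque $\Pi\subset U$ not contained in $\mathcal Z$. Let $A\not\subset\mathcal Z$ be an irreducible analytic subset of an open part of $\Pi$, of dimension $\alpha>0$, with Zariski closure $\bar A$. Then $\dim\bar A>\alpha$, for otherwise $\bar A$ would be tangent to $\F$ and every point of $A$ would lie on a leaf curve. Counting dimensions, we obtain:
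\begin{itemize}
\item[($*$)] given a smooth point $y$ of $A$ and $\lambda>0$, for all large $d$ there is a homogeneous polynomial $P$ of degree $d$, not identically zero on $\bar A$, whose restriction to $A$ vanishes at $y$ to order at least $\lambda d$.
\end{itemize}

Put $\epsilon=\delta/(m+1)$. For $j=m,m-1,\dots,0$ we construct a weight $G$ of degree $(m+1-j)\epsilon$ and a point $y\in\mathcal P(G)\setminus\mathcal Z$ near which $\mathcal P(G)$ lies in an algebraic set of dimension at most $j$. The case $j=0$ is the lemma. For $j=m$, apply ($*$) with $A=\Pi$, $y\notin\mathcal Z$ and $\lambda=l/\epsilon$, and take $G=(\epsilon/d)\log(|P|^2/|z|^{2d})$.

Suppose that $G$ and $y$ are given for some $j\ge1$. Multiply $G$ by its integrability threshold at $y$, which lies in $(0,1]$, and take a log resolution $\mu$ over a small neighborhood of $y$ in $\Pi$. The pull-back of $e^{-G}dV$ is locally comparable to $\prod|w_i|^{2b_i}dV$ with all $b_i\ge-1$. The set $\mathcal P(G)$ still contains $y$, and it is the union of the images of the divisors with $b_i=-1$. On this neighborhood $e^{-(1-\eta)G}$ is locally integrable for $0<\eta<1$.

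If $y$ is isolated in $\mathcal P(G)$, we are done. Otherwise one of these divisors, $E$, has an image $A\ni y$ of dimension $\alpha>0$, and $\dim\bar A\le j$. Replace $y$ by a very general point of $A$. Then $y\notin\mathcal Z$, and $y$ is a smooth point of $A$. It is the image of a point of $E$ which lies on no other divisor and at which $E\to A$ is a submersion. Near that point choose coordinates $(x,w,\dots)$ such that $E=\{w=0\}$ and $x\in\C^\alpha$ restricts on $E$ to coordinates of $A$ centered at $y$. There $e^{G\circ\mu}$ is comparable to $|w|^{2a}$ for some $a>0$.

Take $P$ from ($*$) with $\lambda=2\alpha/\epsilon$, and with $d$ so large that $\bar A$ is cut out by polynomials $P_i$ of degree $d$. Put
\[
G'=(1-\eta)G+\frac{\epsilon}{d}\log\frac{|P|^2+\sum|P_i|^2}{|z|^{2d}} .
\]
Near $y$, the set $\mathcal P(G')$ lies in $\bar A\cap\{P=0\}$, which has dimension less than $j$. The pull-backs of $P$ and $P_i$ are $O(|x|^{\lambda d}+|w|)$. So on the region $|w|\le|x|^{\lambda d}$ the pull-back of $e^{-G'}dV$ is at least a constant times $|w|^{-2+2a\eta}|x|^{-4\alpha}dV$. Integration in $w$ leaves $|x|^{-4\alpha+2a\eta\lambda d}$, which is not integrable near $0\in\C^\alpha$ for small $\eta$. Hence $y\in\mathcal P(G')$.
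\end{proof}

On a leaf $\Lambda$, let $\Omega$ be the holomorphic volume form dual to $\pi^r$, and put $d\mu=i^{l^2}\Omega\wedge\overline\Omega$. Since $\pi$ is bounded on $X$, we have $\omega^l\le C\,d\mu$ on $\Lambda$.

The manifold $\Po\setminus B$ carries a complete K\"ahler metric \cite[Th\'eor\`eme 1.5]{De}, and its restriction to $\Lambda$ is complete. We may therefore use \cite[Th\'eor\`eme 4.1]{De}: if $L|_\Lambda$ has a smooth metric with curvature at least $\delta\omega$, then every $\db$-closed, square integrable, $L$-valued $(l,1)$-form $v$ is $\db$ of a form whose squared norm is at most $\delta^{-1}\|v\|^2$.

The next proof uses an iteration with H\"older's inequality, similar to the one in \cite{BP}.

\begin{lemma}\label{sec}
Let $U\subset Y^0$ be open and non-empty, and let $\epsilon>0$. There are a leaf $\Lambda$, a number $a\ge1/\epsilon$, and a section $s\in H^0(\Lambda,L)$ which is non-zero at some point of $U$ and satisfies $\int_\Lambda|s|^{2/a}d\mu<\infty$.
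\end{lemma}

\begin{proof}
We may assume $\epsilon<1$. Put $\delta=\epsilon/4$ and $\beta=1-2\delta$. Take $G$ and an isolated point $y$ of $\mathcal P(G)$ from Lemma \ref{pole}, and let $\Lambda$ be the leaf through $y$.

Suppose that $s(y)\ne0$ and $\int|s|^{2/a}d\mu<\infty$ for some $a$. Multiplying the metric of $L$ by $|s|^{-2\beta}e^{-G}$ gives a singular metric with curvature at least $\delta\omega$. Adding $\eta>0$ inside each logarithm of its weight gives smooth metrics with the same curvature bound, which increase to it as $\eta\to0$. So the $L^2$ estimate holds for this metric too, by passing to a weak limit.

Let $s_0$ be a frame of $L$ near $y$, and let $\chi$ be a cut-off function with small support, equal to $1$ near $y$. Since $e^{-G}$ is integrable on the support of $\db\chi$, we can solve $\db f=\db\chi\cdot s_0$ with $\int|f|^2|s|^{-2\beta}e^{-G}d\mu<\infty$. Then $f(y)=0$, because $y\in\mathcal P(G)$. Thus $s'=\chi s_0-f$ is holomorphic, $s'(y)\ne0$, and $\int|s'|^2|s|^{-2\beta}d\mu<\infty$. With $a'=1+\beta a$, H\"older's inequality gives
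\[
\int|s'|^{2/a'}d\mu\le\Big(\int|s'|^2|s|^{-2\beta}d\mu\Big)^{1/a'}\Big(\int|s|^{2/a}d\mu\Big)^{\beta a/a'}<\infty .
\]
The same construction without the factor $|s|^{-2\beta}$ gives a first section, with $a=1$. The iterates of $a\mapsto1+\beta a$ tend to $2/\epsilon$, so finitely many steps suffice.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Choose the coordinates $z$ so that $z_1,\dots,z_{l-1}$ have no common zero on $B$, and put $\psi=\log\sum_{j=1}^{l-1}|z_j|^2$. Off its poles, $i\de\db\psi$ has rank at most $l-2$. For a constant $A$, a regularized maximum of $\psi$ and $\log|z|^2-A$ is the weight of a smooth semipositive metric on $L$. Taking $A_1\gg A_2\gg0$, we get curvature forms $\omega_1,\omega_2\ge0$ and a compact set $K\subset Y^0$ with non-empty interior $U$ such that, along $Y$,
\[
\omega_1=\omega_2=i\de\db\psi\ \text{ near }B,\qquad
\omega_1=i\de\db\psi\ \text{ off }K,\qquad\omega_2=\omega\ \text{ on }K .
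\]
The closed positive forms $\Theta_j=\omega_1^j\wedge\omega_2^{l-1-j}$, $0\le j\le l-1$, vanish near $B$.

Let $\varphi$ be the local weight of $\omega_1$. Define $V$ and $\vartheta_a$ from $\varphi$ as in \eqref{dV}, and put $\gamma=\sum V^a\vartheta_a$. Then $\db\gamma=\sum\{x_a,x_b\}\,\vartheta_a\wedge\vartheta_b$. In Darboux coordinates on a leaf, $(\db\gamma)^r$ is a non-zero constant times $\vartheta_1\wedge\dots\wedge\vartheta_l$. So on every leaf
\begin{equation}\label{Xi}
\omega_1^l=d\Xi,\qquad\Xi=c\,\Omega\wedge\gamma\wedge(\db\gamma)^{r-1},
\end{equation}
for a constant $c$. Off $K$, the $\vartheta_a$ span a space of dimension at most $l-2$. Hence $\Xi$ is supported in $K$, and it is bounded.

Given $\epsilon>0$, take $\Lambda,a,s$ from Lemma \ref{sec} and put $u=|s|^{1/a}$. Then $u\in W^{1,2}_{\rm loc}$, $\int_\Lambda u^2\omega^l<\infty$, and
\begin{equation}\label{sub}
i\de\db u^2\ge4\,i\de u\wedge\db u-\epsilon u^2\omega .
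\end{equation}
(To deal with the zeros of $s$, replace $|s|^2$ by $|s|^2+\eta$ and let $\eta\to0$.) Put $M_j=\int_\Lambda u^2\omega\wedge\Theta_j$ and $M=\max_j M_j$, so that $0<M<\infty$. Below, $C$ does not depend on $\epsilon$ or $\Lambda$.

By completeness there are compactly supported functions $\chi$ on $\Lambda$, increasing to $1$, whose gradients tend to $0$ uniformly over compact subsets of $Y^0$. They justify all the integrations by parts below. Multiply \eqref{sub} by $\chi^2\Theta_j$, integrate by parts, and use the Cauchy--Schwarz inequality. This gives
\[
2\int\chi^2\,i\de u\wedge\db u\wedge\Theta_j\le\epsilon M_j+2\int u^2\,i\de\chi\wedge\db\chi\wedge\Theta_j ,
\]
and in the limit
\begin{equation}\label{grad}
\int_\Lambda i\de u\wedge\db u\wedge\Theta_j\le\epsilon M/2 .
\end{equation}

Any two of $\omega,\omega_1,\omega_2$ differ by $i\de\db v$ for a fixed smooth function $v$ on $X$. By \eqref{grad},
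\[
\Big|\int u^2\,i\de\db v\wedge\Theta_j\Big|=2\Big|\int u\,i\de u\wedge\db v\wedge\Theta_j\Big|\le C\sqrt\epsilon\,M .
\]
Since $\omega_1\wedge\Theta_j=\omega_2\wedge\Theta_{j+1}$, it follows that every $M_j$ differs from $\int u^2\omega_1^l$ by at most $C\sqrt\epsilon\,M$. Finally $\Theta_0=\omega^{l-1}$ on $K$, so \eqref{Xi} and \eqref{grad} give
\[
\int u^2\omega_1^l=-\int2u\,du\wedge\Xi\le C\sqrt\epsilon\,M .
\]
Hence $M\le C\sqrt\epsilon\,M$, which is absurd for small $\epsilon$.
\end{proof}

\section{Residues on deformations of curves}\label{res}

We now deform the curves of Proposition \ref{cover} in the direction $\zeta$. Let $C$ be a smooth connected fiber of $p$, along which $p$ is a submersion, and put $C^0=C\setminus e^{-1}(B)$. For $v\in T_{p(C)}T$, let $n_v$ be the section of $e^*(TY^0/\F)$ over $C^0$ given by the class of $de(\tilde v)$, where $\tilde v$ is any local lift of $v$.

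\begin{lemma}\label{transport}
If $n_v=\zeta$ at one point of $C^0$, then $n_v=\zeta$ on all of $C^0$.
\end{lemma}

\begin{proof}
Let $\phi$ be a local submersion defining $\F$. Then $\phi\circ e$ is locally constant on the fibers of $p$, so $d\phi(n_v)$ is locally constant on $C^0$. The same holds for $d\phi(Z_s)$, because $Z_s$ preserves $\F$. The curve $C^0$ is connected.
\end{proof}

\begin{lemma}\label{meet}
The image of a general fiber of $p$ meets $B$.
\end{lemma}

\begin{proof}
At a general point of $C$ the map $de$ is an isomorphism, so there is $v$ with $n_v=\zeta$ on $C^0$. Then $Z_s-de(\tilde v)=\pi^\sharp\theta$ for a section $\theta$ of $e^*\F^*$. Let $\theta_s$ be the $1$-form which $\theta$ induces on $C^0$. It does not depend on the lift $\tilde v$, because $\pi$ is skew-symmetric. By \eqref{mod}, the $\theta_s$ define a holomorphic connection on $e^*L$ over $C^0$. So the positive degree of $e^*L|_C$ is a sum of residues at the points of $C\setminus C^0$, and there must be such a point.
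\end{proof}

In the next proof we follow finitely many points on these curves. Each of them separately is singular where the family degenerates. As in \cite{BS}, it is the sum of their contributions which can be controlled.

\begin{proposition}\label{infinite}
The set $Y\cap B$ has positive dimension. In particular $k\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{meet} there is a point $b\in Y\cap B$. Suppose that $Y\cap B$ is finite. Then a general hyperplane section $\Sigma$ of $Y$ is a compact subset of $Y^0$. By Lemma \ref{zeta}, there is $c>0$ such that every vector representing $\zeta$ at a point of $\Sigma$ has squared length at least $c$.

Choose a dense Zariski open set $U\subset Y^0$ over which $e$ is finite and \'etale. We also require that $p$ be smooth along all fibers meeting $e^{-1}(U)$, and that these fibers be connected and transverse to $e^{-1}(\Sigma)$. For $x\in U$, intersect the fibers through the points of $e^{-1}(x)$ with $e^{-1}(\Sigma)$, and apply $e$. This gives points $y_1(x),\dots,y_d(x)\in\Sigma$, with $d\ge1$, which locally depend holomorphically on $x$.

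Write $\Po=\Po(W)$. The product of the $y_j$ defines a rational map $Y\dashrightarrow\Po(\operatorname{Sym}^dW)$. Near $b$, represent it by a vector $F$ of regular functions, and shrink $U$ so that $F$ has no zeros on it. Choose lifts $\hat y_j\in W$ with $\prod\hat y_j=F$, and put
\[
\Psi=\sum_j\log|\hat y_j|^2 .
\]
This function does not depend on the lifts. By compactness of $\Po^{\times d}$, the difference $\Psi-\log|F|^2$ is bounded. In particular $\Psi$ is bounded above near $b$.

Let $x(t)$, $|t|<R$, be an orbit of $Z_s$ which stays in a fixed small neighborhood of $b$, with $x(0)\in U$. It lies in $U$ except for a discrete set of values of $t$. By Lemma \ref{transport}, the velocity of each $y_j(x(t))$ represents $\zeta$. Therefore
\[
\de_t\de_{\bar t}\,\Psi(x(t))=\sum_j|\dot y_j|^2\ge c .
\]
The function $\Psi(x(t))-c|t|^2$ is locally bounded above, so it extends to a subharmonic function on the disc. Hence
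\begin{equation}\label{growth}
cR^2\le\sup\Psi-\Psi(x(0)) .
\end{equation}

Now $Z_s(b)=0$, because $b$ is an isolated point of an invariant set. By Gronwall's inequality, the orbit of a point at small distance $\tau$ from $b$ stays in our neighborhood for $|t|<R$, where $R$ is a fixed positive multiple of $\log(1/\tau)$. Let $x(0)$ tend to $b$ along a holomorphic curve germ contained in $U\cup\{b\}$. Then $|F(x(0))|$ is bounded below by a power of $\tau$, so the right side of \eqref{growth} is $O(\log(1/\tau))$. The left side grows like $\log^2(1/\tau)$. This is a contradiction.
\end{proof}

\section{Degeneracy loci on projective spaces}\label{proj}

In this section $X=\Po^n$. Let $\g\subset T^*X|_{Y^0}$ be the kernel of $\pi^\sharp$. It is a bundle of Lie algebras of rank $n-l$, with bracket $[df,dg]=d\{f,g\}$. It contains the conormal bundle $\fn$ of $Y^0$.

By Weinstein's splitting theorem \cite{We}, near a point $y\in Y^0$ the manifold $X$ is the product of a plaque and a Poisson germ $(\C^{n-l},\pi_1)$. The linear part of $\pi_1$ at the origin is the bracket of $\g_y$. Since $\pi_1$ vanishes along the trace of $Y$, we have $[\g,\g]\subset\fn$.

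In the same coordinates one sees that the character $\chi(\eta)=\tr\ad_\eta$ of $\g$ is $\eta\mapsto\eta(Z_s)/\nu$. So $\fa=\ker\chi$ is the annihilator of $\G$, its fibers are unimodular, and
\[
\fn\subset\fa,\qquad \fa/\fn=(TY^0/\G)^* .
\]
Let $\fz$ be the center of $\fa$, and let $t$ denote a local section of $\g$ with $\chi(t)=1$. The endomorphisms induced by $\ad_t$ on $\fz$ and on $\fa/[\fa,\fa]$ do not depend on $t$. By \eqref{min}, the subspaces of $\g$ which we define from the bracket have constant dimension, so they form holomorphic subbundles.

\begin{lemma}\label{center}
The endomorphism $\ad_t$ is invertible on $\fz$. Consequently
\[
\fd:=\fz+[\fa,\fa]\subset\fn\subsetneq\fa .
\]
\end{lemma}

\begin{proof}
Let $\fz_0\subset\fz$ be the generalized kernel of $\ad_t$. It is preserved by Hamiltonian flows. For a section $\eta$ of $\fz_0$, the Lie derivative $\mathcal L_{\xi_f}\eta$ depends linearly on the value of $df$ at each point, because $\eta$ annihilates $\F$. When that value lies in $\g$, the derivative is $\ad_{df}\eta$, and $\ad_{df}$ has trace zero on $\fz_0$. So the induced operator on $\det\fz_0$ depends only on the value of $\xi_f$. It is a holomorphic partial connection along $\F$.

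If $\fz_0\ne0$, then $\fz_0^*$ is a non-zero quotient of $T\Po^n|_{Y^0}$, so its determinant is ample on $S$. This contradicts Lemma \ref{van}. Thus $\fz=[t,\fz]\subset\fn$. Finally, $\fn\ne\fa$ because $q\ge2$.
\end{proof}

\begin{proposition}\label{rank}
The generic rank of $\pi$ on $\Po^n$ is at least $l+4$.
\end{proposition}

\begin{proof}
Otherwise $\pi_1\wedge\pi_1=0$, and the linear part $\lambda$ of $\pi_1$ satisfies $\lambda\wedge\lambda=0$. The divergence of $\lambda$ is $\pm\chi$, viewed as a constant vector field on $\g_y^*$. Taking the divergence of $\lambda\wedge\lambda$ and using $[\lambda,\lambda]=0$, we get $\chi\wedge\lambda=0$. Evaluation on $(t,\eta,\eta')$ with $\eta,\eta'\in\fa_y$ gives $[\eta,\eta']=0$. So $\fz=\fa$, contrary to Lemma \ref{center}.
\end{proof}

The last step of the next proof uses the vanishing of the odd Chern characters of $\F$, in the spirit of the formula $c_1c_2-c_3$ of \cite{GP}.

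\begin{proposition}\label{corank}
We have $n\ge l+6$.
\end{proposition}

\begin{proof}
Suppose that $\fa$ has rank $n-l-1\le4$. By \eqref{min}, if one fiber of $\fa$ is solvable or nilpotent, then all are. A non-solvable Lie algebra of dimension at most four is $\mathfrak{sl}_2$ or $\mathfrak{sl}_2\oplus\C$. Both would give $\fd=\fa$, so $\fa$ is solvable.

\emph{Step 1: $\fa$ is nilpotent.} Suppose not, and let $\fr$ be the nilradical. The weights of $\fa$ on $\fr$ span $(\fa/\fr)^*$, and their sum is zero. Hence $\dim\fr>\dim\fa/\fr$, and $\fr$ has codimension one. For $\eta\notin\fr$, either $\ad_\eta$ is invertible on $\fr$, or it has three simple eigenvalues $0,\pm\lambda$ there. In the second case its kernel in $\fr$ is central, since it acts nilpotently on the other two eigenlines. In both cases $\fr\subset\fd$. So $\fr=\fn$ and $\fa/\fr=N^*$.

The functions $\eta\mapsto\tr(\ad_\eta^j)$ are therefore sections of $N^j$. One of them is not identically zero, and by \eqref{min} it has no zeros. This contradicts Lemma \ref{K}.

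\emph{Step 2: the structure of $\fa$.} As $\fa$ is not abelian, it is the Heisenberg algebra $\mathfrak h_3$, or $\mathfrak h_3\oplus\C$, or the filiform algebra of dimension four. In each case $\fa/\fd$ has rank two.

The endomorphism $\ad_t$ of $\fa/\fd$ has the eigenvalue $0$, because it vanishes on the quotient $\fa/\fn$. It is not nilpotent. Otherwise $\ad_t$ would be nilpotent on $[\fa,\fa]$, which meets $\fz$ non-trivially. So its image is a line, equal to $\fn/\fd$. Thus $q=2$, and the eigenline decomposition has the form $\fa/\fd=N^*\oplus Q^*$ for a line bundle $Q$.

From now on we work on the threefold $S$. We write $h$ for the hyperplane class of $\Po^n$, and we identify line bundles with their first Chern classes. By \eqref{Nq} and Lemma \ref{K}, $N^2=0$ and $N\not\equiv0$.

Let $A_1,A_2$ be ample classes on a smooth modification of $S$. The Hodge index theorem gives $N\cdot A_1\cdot A_2\ne0$. By continuity this number has the sign $\sigma$ of $N\cdot h^2$. A class which is non-negative on all such products is pseudoeffective \cite[Theorem 2.2]{BDPP}. So $\sigma N$ is pseudoeffective.

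\emph{Step 3: $\fa$ is not $\mathfrak h_3$ or $\mathfrak h_3\oplus\C$.} In these cases $[\fa,\fa]$ is a line. The kernel of $\ad_t$ on $\fa/[\fa,\fa]$ is a line which maps isomorphically onto $\fa/\fn$. Its preimage $\fb\subset\fa$ has rank two. The bundle $E=\fb^*(-1)$ is a quotient of $T\Po^n(-1)$, so it is globally generated. It has a line subbundle of class $N-h$, so
\[
\sigma N\cdot c_2(E)=\sigma N\cdot(N-h)\big(c_1(E)-N+h\big)=-\sigma N\cdot h\cdot\big(c_1(E)+h\big)<0 .
\]
But $c_2(E)$ is non-negative on every surface, and hence on $\sigma N$. This is a contradiction.

\emph{Step 4: $\fa$ is not filiform.} In this case $\fd=[\fa,\fa]$, and the bracket identifies $\fd/\fz$ with $N^*\otimes Q^*$. The centralizer of $\fd$ is an ideal of codimension one preserved by $\ad_t$, so it projects onto one of the two eigenlines of $\fa/\fd$. The bracket identifies $\fz$ with the tensor product of $\fd/\fz$ and the other eigenline. Hence the Chern roots of the normal bundle $\fn^*$ are
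\[
Q,\ Q+N,\ Q+2N\qquad\text{or}\qquad Q,\ Q+N,\ 2Q+N .
\]
Let $p_3$ denote the sum of the cubes of the Chern roots, and put $c_1=c_1(\fn^*)=(n+1)h-N$. Since $N^2=0$, we find $p_3(\fn^*)=\frac19c_1^3$ in the first case and $p_3(\fn^*)=\frac5{32}c_1^3$ in the second.

The bundle $\fn^*(-1)$ is globally generated, so $(n-2)h-N$ is nef. Taking its cube gives $3N\cdot h^2\le(n-2)h^3$. Therefore
\[
c_1^3=(n+1)^2\big((n+1)h^3-3N\cdot h^2\big)\ge3(n+1)^2h^3 ,
\]
and $p_3(\fn^*)\ge\frac13(n+1)^2h^3$.

On the other hand, $T\Po^n$ has a filtration with quotients $\F$, $\mathcal O$, $N$, $\fn^*$. Here $p_3(\F)=0$ because $\F\cong\F^*$, and $N^3=0$. So $p_3(\fn^*)=(n+1)h^3$. This forces $n\le2$, which is absurd.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\pi$ be a Poisson structure of generic rank $2\rho$ on $\Po^n$, and let $0\le2k<n$. Then $D_{2k}$ has an irreducible component of dimension at least $2k+1$ in each of the following cases:
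\begin{enumerate}
\item $2k\ge2\rho-4$;
\item $2k\ge n-7$;
\item $k=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is no such component, and choose $Y$ as in Section \ref{inv}. Since $l\ge2k+2$, Proposition \ref{rank} gives $2\rho\ge2k+6$ and Proposition \ref{corank} gives $n\ge2k+8$. Proposition \ref{infinite} gives $k\ge1$. These exclude (1), (2) and (3) respectively.
\end{proof}

If $2\rho\le6$, then (1) covers all $k\ge1$. If $n\le9$, then (2) does. Together with (3), this proves Theorem \ref{intro}.

\section{An example}\label{ex}

Let $n>2\rho\ge4$. Take vectors $v_0=0,v_1,\dots,v_n$ in a symplectic vector space $(\C^{2\rho},\langle\ ,\ \rangle)$, and consider the Poisson structure on $\Po^n$ given in the chart $x_0=1$ by
\[
\{x_i,x_j\}=\langle v_i,v_j\rangle\,x_ix_j .
\]
On the torus orbit whose non-zero coordinates are indexed by $I\subset\{0,\dots,n\}$, its rank is the rank of the symplectic form on the span of the vectors $v_i-v_j$, $i,j\in I$.

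For general $v_i$, the generic rank is $2\rho$. For $k<\rho$, the locus $D_{2k}$ is the union of the coordinate subspaces of dimension $2k+1$. Thus the bound in Theorem \ref{main} is attained for all values of the corank $n-2\rho$.

Now take $I=\{0,\dots,2\rho-1\}$. The span of the $v_i$, $i\in I$, is a hyperplane $w^\perp$, with $w=\sum_{i\in I\setminus\{0\}}c_iv_i$. Along the corresponding orbit, $\g$ is spanned by $t=\sum c_i\,dx_i/x_i$ and by the $dx_j$ with $j\notin I$. The latter commute with one another, and
\[
[t,dx_j]=\langle w,v_j\rangle\,dx_j .
\]
Deform $v_n$ so that $\langle w,v_n\rangle=\tau$, keeping the other vectors general. For $\tau\ne0$ the operator $\ad_t$ is invertible on the span of the $dx_j$, and the orbit closure is a component of $D_{2\rho-2}$ of the expected dimension $2\rho-1$.

At $\tau=0$ one eigenvalue vanishes, and this component is absorbed in a coordinate subspace of dimension $2\rho$ contained in $D_{2\rho-2}$. So components of excess dimension do occur. Lemma \ref{center} excludes such a zero eigenvalue only because $B$ is assumed to be small. Here the larger subspace meets $D_{2\rho-4}$ in dimension at least $2\rho-3$, as Theorem \ref{main} requires of $D_{2\rho-4}$ itself.

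\end{document}
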